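\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\rev}{\mathrm{rev}}

\title{A Complexity Dichotomy for Almost Linear Arrow-Debreu Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equilibria of linear Arrow-Debreu markets can be found in polynomial time. We show that three breakpoints in the entire market make the problem PPAD-complete, already in the special case of Fisher markets. More generally, we classify markets with separable piecewise-linear concave utilities by the bipartite graph of agent-good pairs whose utility is not linear. An exact equilibrium of a Fisher market can be found in polynomial time if this graph has no matching of size three. For Arrow-Debreu markets the same holds if the graph contains at most two agents or at most two goods. Neither result restricts the number of breakpoints or the size of the linear part. In both models, every other graph has a subgraph with at most four edges for which the problem is PPAD-complete. In the Arrow-Debreu model, three breakpoints remain hard when all numbers in the input are integers between $0$ and $8$.
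\end{abstract}

\section{Introduction}

An Arrow-Debreu market consists of $n$ agents and $m$ divisible goods. Agent $i$ brings $w_{ij}\ge0$ units of good $j$, and the supply $q_j=\sum_i w_{ij}$ is positive. Her utility for a bundle is $\sum_j u_{ij}(x_{ij})$, where each $u_{ij}$ is nondecreasing, concave and piecewise linear. The function $u_{ij}$ is given as a list of \emph{segments} $s$ with lengths $\ell_s$ and strictly decreasing slopes $u_s\ge 0$. The last segment has infinite length, and all other data are rational. A point where the slope changes is a \emph{kink}, and a market without kinks is \emph{linear}. The \emph{kink graph} has an edge between $i$ and $j$ whenever $u_{ij}$ has a kink. Its vertices are the endpoints of these edges, and we call them the \emph{nonlinear} agents and goods.

We look for rational prices $p_j>0$, numbers $\beta_i>0$, and an amount of money $0\le f_s\le \ell_sp_j$ for every segment $s$ of every $u_{ij}$. Writing $f_{ij}$ for the sum of $f_s$ over the segments of $u_{ij}$, we require:\smallskip
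\begin{compactenum}[\hspace{\parindent}a)]
\item $\sum_i f_{ij}=q_jp_j$ for every good $j$. \hfill (supply meets demand)
\item $\sum_j f_{ij}=\sum_j w_{ij}p_j$ for every agent $i$. \hfill (budgets balance)
\item $f_s=0$ if $u_s\beta_i<p_j$, and $f_s=\ell_sp_j$ if $u_s\beta_i>p_j$. \hfill (best segments first)
\end{compactenum}\smallskip
A solution is an \emph{equilibrium}. The number $1/\beta_i$ is the marginal utility that agent $i$ derives from money. For a last segment, c) forces $u_s\beta_i\le p_j$.

Throughout, we assume that the following digraph is strongly connected. It has an arc from $j$ to $i$ if $w_{ij}>0$, and an arc from $i$ to $j$ if the last slope of $u_{ij}$ is positive. This is the usual irreducibility assumption. Under it, a)--c) describe exactly the competitive equilibria, a rational equilibrium exists, and finding one is in PPAD~\cite{VY}. A \emph{Fisher market} is the special case with one good called money and one agent called the seller. The seller owns all other goods and likes only money, with slope one. The remaining agents, the buyers, own only money and have no utility for it. We give money the price one, so that each buyer has a fixed budget.

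Arrow and Debreu~\cite{AD} proved the existence of equilibria for concave utilities. For linear markets, Jain~\cite{Jain} and Ye~\cite{Ye} obtained polynomial time through convex programming. Combinatorial algorithms were given for Fisher markets in~\cite{DPSV}, for markets in which each agent owns one good in~\cite{DM,DGM}, and for arbitrary endowments by Chaudhury and Mehlhorn~\cite{CM}. Garg and V\'egh~\cite{GV} found a strongly polynomial algorithm.

Once kinks are allowed, the problem is PPAD-complete in both models~\cite{CDDT,CT,VY}. This remains true for capped linear functions~\cite{CPY,BGHM} and for approximate equilibria with constant error~\cite{DFHM}. In all these reductions the number of kinks grows with the instance. On the positive side, the problem is polynomial when the \emph{total} number of agents or of goods is constant~\cite{DK,GMSV}. These results do not say how far one can move away from linear markets. For example, they leave open the case of a large linear market in which a few buyers limit the quantity they want.

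\paragraph*{Our Contribution:} We determine the complexity for every class of kink graphs that is closed under taking subgraphs (Theorem~\ref{thm:dichotomy}). A \emph{double fork} is the graph with four edges in which one agent is joined to two goods and a third good is joined to two further agents.
\begin{center}
\begin{tabular}{l|l|l}
 & polynomial time & PPAD-complete\\\hline
Fisher & no matching of size three & matching of size three\\
Arrow-Debreu & at most two nonlinear agents, or & matching of size three, or\\
 & at most two nonlinear goods & double fork
\end{tabular}
\end{center}
In particular, two kinks are easy and three kinks are hard. The three kinks may be arbitrarily mild (Theorem~\ref{thm:three}). Thus, unless PPAD can be solved in polynomial time, the algorithms for linear markets do not extend to $k$ kinks, even with an exponent that depends on $k$. In the Arrow-Debreu model this also holds for pseudopolynomial algorithms (Theorem~\ref{thm:small}). The hardness results concern exact equilibria. We make no claim about inverse-polynomial approximations.

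The closest earlier results are for bimatrix games, where rank one is solved by a one-dimensional search~\cite{AGMS} and rank three is PPAD-hard~\cite{Mehta}. We reduce from Mehta's two-dimensional fixed point problem. The main point is that the \emph{linear} part of a market can carry out the whole computation, so that kinks are needed only to feed the output back into the input. We hide an arbitrary map as a small perturbation of a monotone one. This idea goes back to Smale's work on competitive systems~\cite{Smale}. Liu et al.~\cite{Liu} use chains of minimum and maximum gadgets in markets with chores, with the same folding recurrence as in our Lemma~\ref{lem:average}. Our algorithm uses the recent polynomial-time methods for $\ell_1$- and $\ell_\infty$-contractions~\cite{L1,Lp,Fearnley} as subroutines. It is weakly polynomial and not combinatorial. The hardness proofs do not depend on these subroutines.

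\section{Determining equilibrium prices when two nodes cover the kinks}\label{sec:algorithm}

We refer to agents and goods together as \emph{nodes} and put $N=n+m$. A rational number is \emph{short} if it can be computed from the input in polynomial time. We write $[x]_b$ for the point of $[-b,b]$ nearest to $x$, and $x^+$ for $\max(x,0)$. We need the following result. The $\ell_1$ case is from~\cite{L1,Lp}. The $\ell_\infty$ case is Theorem~4.1 of Fearnley~\cite{Fearnley}, who attributes the solution to OpenAI.

\begin{fact}\label{fact:contraction}
Let $\Phi:[-1,1]^d\to[-1,1]^d$ be a contraction with factor $1-\gamma$ in the $\ell_1$-norm or in the $\ell_\infty$-norm, and suppose that $\Phi$ can be evaluated exactly at rational points in polynomial time. Then a rational $y$ with $\norm{\Phi(y)-y}\le\varepsilon$ can be found in time polynomial in $d$, the size of the description of $\Phi$, $\log(1/\gamma)$ and $\log(1/\varepsilon)$.
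\end{fact}

By K\H{o}nig's theorem, a bipartite graph without a matching of size three has a vertex cover of size at most two. Hence it suffices to treat three cases. In each case we single out two nodes $v_0$ and $v_1$.\smallskip
\begin{compactitem}
\item[(G)] There are at most two nonlinear goods. We choose $\{v_0,v_1\}$ to contain them.
\item[(A)] There are at most two nonlinear agents. We choose $\{v_0,v_1\}$ to contain them.
\item[(F)] The market is a Fisher market, and a buyer $a$ and a good $v_1$ other than money cover the kink graph. We let $v_0$ be money.
\end{compactitem}\smallskip
All nodes other than $v_0$, $v_1$ and, in case (F), $a$ and the seller are called \emph{free}.

\subsection{The Algorithm}

Algorithm~\ref{alg} computes an approximate fixed point of a price update map $\Phi$ and then rounds it. We define the ingredients below. In line 1, the segment preceding the deleted kinks becomes infinitely long. Since nobody receives more than the supply of a good, every equilibrium of the new market is an equilibrium of the old one. Irreducibility is preserved, and the kink graph can only shrink.

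\begin{algorithm}[t]
\begin{algorithmic}[1]
\State Delete all kinks of $u_{ij}$ located at or beyond $q_j$, for all $i$ and $j$.
\State Choose $v_0$, $v_1$ and the parameters $K,\delta,\Lambda,\eta,\gamma$.
\State Find $y$ with $\norm{\Phi(y)-y}_\infty\le\gamma$ by bisection on $y_{v_1}$, solving for the other coordinates in each step (Lemma~\ref{lem:search}).
\State Extract an equilibrium from $y$ by linear programming (Lemma~\ref{lem:extract}).
\end{algorithmic}
\caption{Equilibrium prices in cases (G), (A) and (F)}\label{alg}
\end{algorithm}

\paragraph*{Values and Smoothed Flows:} Every node $v$ has a value $\pi_v>0$. It plays the role of $p_j$ for a good and of $\beta_i$ for an agent. Good $j$ sends $w_{ij}\pi_j$ money to agent $i$. For each segment $s$ of $u_{ij}$, agent $i$ sends
\[ f_s=\min\{\ell_s\pi_j,\ \Lambda(u_s\pi_i-\pi_j)^+\} \]
money to good $j$, where $\Lambda$ is large. The \emph{status} of $s$ is \emph{empty} if $f_s=0$, \emph{full} if $f_s=\ell_s\pi_j$, and \emph{partial} otherwise.

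\paragraph*{Surpluses:} The surplus $r(v)$ of a node is its inflow minus its outflow. For a set $S$ of nodes, $r(S)=\sum_{v\in S}r(v)$ is the net flow into $S$. The surpluses of all nodes sum to zero.

\paragraph*{The Parameters:} Let $c\in(0,1]$ be a lower bound on all positive slopes and endowments. Let $Q\ge1$ be an upper bound on the total supply and on all slopes. Put $\Gamma=2Q/c$ and $K=\Gamma^N$. Lemma~\ref{lem:extract} fixes a short $\delta$ with $0<\delta<c/(2K)$, and we set $\Lambda=(QK+1)/\delta\ge2$. Next, Lemma~\ref{lem:contract} fixes a short step size $\eta>0$. Finally, Lemma~\ref{lem:bounds} fixes a short $\gamma\in(0,1/2]$. No parameter depends on a later one.

\paragraph*{Coordinates:} We fix $\pi_{v_0}=1$. In case (F) the seller gets the value $1+\Lambda^{-1}\sum_j q_j\pi_j$, where the sum is over her goods. This makes her surplus zero and affects no other surplus except that of money. Every remaining node has a coordinate $y_v\in[-1,1]$ and the value $\pi_v=E(y_v)$.

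In cases (G) and (F), $E$ is the increasing affine map onto $[1/(2K),2K]$. In case (A), let $Y=\lceil\log_2(4K)\rceil$ and let $E$ be a Taylor polynomial of $e^{Yy}$ such that on $[-1,1]$
\[ \tfrac12e^{Yy}\le E(y)\le2e^{Yy}\qquad\text{and}\qquad\Bigl|\frac{E'(y)}{Y E(y)}-1\Bigr|\le\gamma . \]
Degree $O(Y+\log(1/\gamma))$ suffices. In all cases $E(-1)\le1/(2K)$ and $E(1)\ge2K$. Moreover, $E$, $1/E$ and $E'$ are positive and have short upper bounds that do not depend on $\gamma$.

\paragraph*{Price Update:} Let $d_v=r(v)$ in cases (G) and (F), and $d_v=r(v)/\pi_v$ in case (A). We set
\[ \Phi_v(y)=\bigl[(1-\gamma)(y_v+\eta d_v)\bigr]_1 . \]
The only exception is the buyer $a$ in case (F). Let $W$ consist of $a$ and the free nodes. We set $\Phi_a(y)=[r(W)/\gamma]_1$.

\subsection{Analysis of the Algorithm}

We first explain what goes wrong with the ascending price algorithms for linear markets. In a linear market, raising the price of a good never reduces the money that an agent has for other goods. An agent with a full segment, however, keeps her quantity and pays more. The next observation locates this effect.

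\begin{observation}\label{obs:matrix}
Once the statuses of all segments are fixed, $r=A\pi$ for a matrix $A$ whose columns sum to zero. An off-diagonal entry can be negative only if its row is an agent $i$, its column is a good $j$, and $ij$ is an edge of the kink graph. Such an entry is at least $-q_j$.
\end{observation}
\begin{proof}
Each flow is linear in $\pi$ and is counted once with each sign. Entries between two distinct agents or two distinct goods vanish. For an agent $i$ and a good $j$ we have
\[ A_{ji}=\sum_{s\text{ partial}}\Lambda u_s,\qquad A_{ij}=w_{ij}+\sum_{s\text{ partial}}\Lambda-\sum_{s\text{ full}}\ell_s , \]
with sums over the segments of $u_{ij}$. A last segment is never full. After line 1, the other segments have total length less than $q_j$.
\end{proof}

\subsubsection{Bounds on the Values and Surpluses}

\begin{lemma}\label{lem:gap}
Partition the nodes into nonempty sets $S$ and $T$, and let $\theta=\min_{v\in S}\pi_v$. If all values in $T$ are at most $\theta/\Gamma$, then $r(S)\le-c\theta/2$.
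\end{lemma}
\begin{proof}
No slope exceeds $\Gamma$, so agents in $T$ spend nothing on goods in $S$. The goods in $T$ send at most $Q\theta/\Gamma=c\theta/2$ in total. By irreducibility some arc leads from $S$ to $T$. If it leaves a good, it carries at least $c\theta$. If it leaves an agent, the last segment carries at least $\Lambda(c\theta-\theta/\Gamma)\ge c\theta$.
\end{proof}

\begin{lemma}\label{lem:bounds}
For a sufficiently small short $\gamma$, the inequality $\norm{\Phi(y)-y}_\infty\le\gamma$ implies $1/K\le\pi_v\le K$ and $|r(v)|\le\delta$ for all nodes $v$.
\end{lemma}
\begin{proof}
Call a node \emph{high} if its value exceeds $K$ and \emph{low} if its value is below $1/K$. Consider a node $v\ne a$ that has a coordinate and is not high. Since $E(1)\ge2K$ and $E'$ is bounded, we have $y_v+\gamma<1$ for small $\gamma$. Then $\Phi_v(y)<1$, so $(1-\gamma)(y_v+\eta d_v)\le y_v+\gamma$, and hence $\eta d_v\le4\gamma$. Nodes that are not low are treated symmetrically. For a sufficiently small short $\gamma$ we obtain
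\begin{equation}\label{eq:node}
r(v)\le\delta/N\ \text{ unless $v$ is high},\qquad r(v)\ge-\delta/N\ \text{ unless $v$ is low}.
\end{equation}
In case (F), the same reasoning gives $r(W)\le\gamma\le\delta/N$ unless $a$ is high, and $r(W)\ge-\delta/N$ unless $a$ is low.

Let $S$ be any set of nodes with $v_0\notin S$. We claim:
\begin{compactenum}[(i)]
\item if $S$ contains all high nodes and no low node, then $r(S)\ge-\delta$;
\item if $S$ contains all low nodes and no high node, then $r(S)\le\delta$.
\end{compactenum}
This follows by summing (\ref{eq:node}), unless we are in case (F) and $a\in S$. In that situation we write $r(S\cap W)=r(W)-r(W\setminus S)$. For (i), $a$ is not low and no node of $W\setminus S$ is high, so each term contributes at least $-\delta/N$. The same is true for $v_1$ if it lies in $S$, and the seller contributes zero. Part (ii) is symmetric.

Suppose that some node is high. Sort the values from $\pi_{v_0}=1$ up to the smallest high value. Since $K=\Gamma^N$, two consecutive ones differ by a factor of more than $\Gamma$. The set $S$ of nodes above this gap falls under (i), but $r(S)\le-c/2$ by Lemma~\ref{lem:gap}. This is a contradiction. If some node is low, we similarly find a gap between the largest low value and $1$. The set of nodes below it falls under (ii), but its surplus is at least $c/(2K)>\delta$.

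Thus no node is high or low, and $|r(S)|\le\delta$ for every $S$ that avoids $v_0$. We apply this to the singletons and to the complement of $v_0$.
\end{proof}

\subsubsection{Contraction on the Free Nodes}

Order-preserving maps are nonexpansive in $\ell_1$ if they preserve sums, and in $\ell_\infty$ if they commute with adding constants~\cite{CrT}. Conservation of money gives us the first structure, and homogeneity gives us the second.

\begin{lemma}\label{lem:contract}
Let $\eta$ be a sufficiently small short number, and fix the coordinates of the nodes that are not free. Then $\Phi$ is a contraction on the free coordinates with factor at most $1-\gamma^2$. The norm is $\ell_1$ in cases (G) and (F), and $\ell_\infty$ in case (A). In case (F), the free components of $\Phi$ are nondecreasing in the free coordinates and in $y_a$.
\end{lemma}
\begin{proof}
Truncation to $[-1,1]$ increases no distance. The map $y\mapsto y+\eta d$ is continuous, and the statuses change finitely often along any line segment. So it suffices to bound its Jacobian on the free coordinates for each matrix $A$ of Observation~\ref{obs:matrix}.

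In case (G), the column of a free node has no negative off-diagonal entry. Its sum over the free rows is therefore at most zero. For small $\eta$, the restriction of $I+\eta E'A$ to the free nodes is nonnegative and has column sums at most one. Thus its $\ell_1$-norm is at most one.

In case (F), the only possible negative off-diagonal entry in a free column is $A_{aj}\ge-q_j$ for a good $j$. The row of the seller has the entry $q_j$ in this column. Neither of these two rows is free, so the sum over the free rows is again at most zero, and we conclude as before. Monotonicity holds because the Jacobian is nonnegative and column $a$ has no negative off-diagonal entry.

In case (A), the row of a free node $v$ has no negative off-diagonal entry. We have $d_v=A_{vv}+\sum_{u\ne v}A_{vu}\pi_u/\pi_v$. Let $J$ be the matrix of derivatives $\partial d_v/\partial\ln\pi_u$ for free $u$ and $v$. Its off-diagonal entries are nonnegative, and its row sums are at most zero. Choose $\eta$ so that $\norm{\eta YJ}_\infty\le1$ for all statuses and all values in range. Then $I+\eta YJ$ is nonnegative and has row sums at most one. The Jacobian with respect to $y$ is $I+\eta YJD$, where $D$ is diagonal with entries $E'(y_u)/(YE(y_u))$. Its $\ell_\infty$-norm is at most $1+\gamma$. Multiplication by $1-\gamma$ gives the claim.
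\end{proof}

\subsubsection{The Search over the Remaining Coordinates}

Call a function on a cube \emph{tame} if it has a short Lipschitz constant and can be evaluated at rational points, up to error $\varepsilon$, in time polynomial in the sizes of the market and the point and in $\log(1/\varepsilon)$. The map $\Phi$ is tame, and so is the composition of two tame functions.

For a tame $\varphi:[-1,1]\to[-1,1]$, bisection finds $t$ with $|\varphi(t)-t|\le\varepsilon$ in polynomial time. Indeed, $\varphi(t)-t$ is nonnegative at $-1$ and nonpositive at $1$. An evaluation with error $\varepsilon/4$ either shows that the midpoint is good or determines the sign there. After polynomially many halvings, the Lipschitz bound makes every point of the remaining interval good.

\begin{lemma}\label{lem:search}
Line 3 of Algorithm~\ref{alg} takes polynomial time.
\end{lemma}
\begin{proof}
Fix the coordinates that are not free. By Lemma~\ref{lem:contract}, the free part of $\Phi$ has a unique fixed point. The distance of any point from it is at most $\gamma^{-2}$ times the distance by which $\Phi$ moves that point. This inequality shows that the fixed point has a short Lipschitz constant as a function of the other coordinates. Together with Fact~\ref{fact:contraction}, it also lets us compute the fixed point to any precision. So the fixed point is a tame function, and we substitute it for the free coordinates.

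In cases (G) and (A), only $t=y_{v_1}$ remains. In case (F), we must still eliminate $y_a$. The set $W$ consists of all buyers and all goods other than money and $v_1$. If $B$ is the sum of the budgets, then
\[ r(W)=B-\sum_{\text{goods }j\in W}q_j\pi_j-\sum_{\text{buyers }i}f_{iv_1}. \]
For fixed $t$, this is nonincreasing in every value in $W$. The fixed point on the free nodes is nondecreasing in $y_a$, because it is the limit of iterates of a monotone map. Hence $\Phi_a$ is nonincreasing in $y_a$ after the substitution. It therefore has a unique fixed point $y_a(t)$, and $|y_a-y_a(t)|\le|\Phi_a-y_a|$ for every $y_a$. As above, with bisection in place of Fact~\ref{fact:contraction}, $y_a(t)$ is tame. We substitute it as well.

In every case, $\Phi_{v_1}$ has become a tame function of $t$ alone. We find an approximate fixed point by bisection and evaluate the other coordinates there with sufficient precision.
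\end{proof}

\subsubsection{Extraction of Exact Prices}

The last step is the standard rounding for piecewise-linear problems~\cite{EY,VY}.

\begin{lemma}\label{lem:extract}
For a sufficiently small short $\delta$, an equilibrium can be computed in polynomial time from any rational $\pi$ with $1/K\le\pi_v\le K$ and $|r(v)|\le\delta$ for all $v$.
\end{lemma}
\begin{proof}
Record the statuses at $\pi$. Now regard the values and the segment flows as variables, and minimize $z$ subject to $\pi_v\ge1/K$ and $|r(v)|\le z$ for all $v$, and
\[
\begin{array}{lll}
f_s=0, & u_s\pi_i\le\pi_j & \text{if $s$ is empty},\\
f_s=\ell_s\pi_j, & u_s\pi_i\ge\pi_j & \text{if $s$ is full},\\
0\le f_s\le\ell_s\pi_j, & |u_s\pi_i-\pi_j|\le z & \text{if $s$ is partial}.
\end{array}
\]
This linear program has polynomial size and involves neither $\delta$ nor $\Lambda$. By Cramer's rule we can fix a short $\delta$ in advance so that, for all statuses, the optimum is zero or exceeds $\delta$. At the given point, a partial segment satisfies $0<u_s\pi_i-\pi_j=f_s/\Lambda\le(QK+1)/\Lambda=\delta$, because the inflow of good $j$ is at most $q_j\pi_j+\delta$. So the point is feasible with $z=\delta$, and the optimum is zero. An optimal solution satisfies a)--c).
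\end{proof}

\subsection{Summary}

\begin{theorem}\label{thm:algorithm}
An exact equilibrium can be computed in polynomial time for Arrow-Debreu markets with at most two nonlinear agents or at most two nonlinear goods, and for Fisher markets whose kink graph has no matching of size three.
\end{theorem}
\begin{proof}
Each of these markets falls under (G), (A) or (F). Apply Lemmas~\ref{lem:search}, \ref{lem:bounds} and~\ref{lem:extract} in this order.
\end{proof}

\section{A Lower Bound for Fisher Markets with Three Kinks}\label{sec:three}

A \emph{linear circuit} consists of rational constants and gates for addition, maximum, and multiplication by a rational constant.

\begin{fact}[Mehta~\cite{Mehta}]\label{fact:mehta}
Finding a fixed point of a map $F:[0,1]^2\to[0,1]^2$ given by a linear circuit is PPAD-hard.
\end{fact}

We truncate the inputs to $[0,1]$, so that $F$ is defined on $\mathbb R^2$ and has the same fixed points. It suffices to find a rational $y$ with $\norm{F(y)-y}_\infty\le8\tau$ for a suitable short $\tau\in(0,1/8]$. To see this, record which argument attains each maximum at $y$. Minimizing $\norm{F(y')-y'}_\infty$ over all $y'$ consistent with these choices is a linear program of polynomial size. As in Lemma~\ref{lem:extract}, its optimum must be zero.

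We first outline the construction. A linear buyer selects the minimum of some prices, and a good goes to the maximum of some bids. So a linear market can evaluate circuits made of minima, maxima and shifts. Such circuits are monotone, but they can approximate $\mu+h/L$, where $\mu$ is an average of the inputs, $h$ is arbitrary and $L$ is large. A buyer who takes exactly $L$ units of an output good turns its price change into an opposite change of her remaining budget that is $L$ times larger. With three such buyers, the feedback drives $\mu$ to zero and leaves a fixed point equation for $h$.

\subsection{Computing with Minima, Maxima and Shifts}

A \emph{shift circuit} has gates $\min(x,x')$, $\max(x,x')$ and $x+b$ for rational constants $b$. These operations, and also convex combinations, are $1$-Lipschitz in the $\ell_\infty$-norm. Errors made at individual gates therefore at most add up.

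\begin{lemma}\label{lem:average}
Given rationals $\lambda\in[0,1]$ and $0<\varepsilon\le R$, one can construct in polynomial time a shift circuit that computes $\lambda x+(1-\lambda)x'$ up to error $\varepsilon$ whenever $|x-x'|\le R$.
\end{lemma}
\begin{proof}
Replace $(x,x')$ by $(\max(x,x')-R/4,\ \min(x,x')+R/4)$. The sum is unchanged, and the new difference $|x-x'|-R/2$ has absolute value at most $R/2$. We repeat this with $R/2$ in place of $R$, and so on. After $k$ steps both numbers are within $R/2^k$ of the midpoint.

For general $\lambda$, choose a binary fraction $\lambda'=0.\lambda_1\ldots\lambda_k$ within $2^{-k}$ of $\lambda$. Start from $x'$. For $i=k,\ldots,1$, average the current number with $x$ if $\lambda_i=1$ and with $x'$ otherwise. The result is $\lambda'x+(1-\lambda')x'$. We take $2^k\ge 2R/\varepsilon$ and compute each midpoint by the first construction, with range $2R$ and error $\varepsilon/(2k)$.
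\end{proof}

Our shift circuits have inputs $y_0,y_1,y_2,y_3$, where $y_0$ represents the constant zero. We write $\mu=(y_1+y_2+y_3)/4$.

\begin{lemma}\label{lem:simulate}
Let $h_1,h_2,\ldots$ be functions of $(y_1,y_2)$ given by linear circuits. One can construct in polynomial time an integer $L\ge1$ and a shift circuit with outputs $T_j$ such that, for $y_0=0$ and $y_1,y_2,y_3\in[-9,9]$,
\[ \bigl|\,L\,T_j-[L\mu+h_j]_3\,\bigr|\le\tau . \]
Each output has the form $T_j=\max(\min(T_j',\,y_0+3/L),\,y_0-3/L)$ and feeds no other gate.
\end{lemma}
\begin{proof}
For now we also allow exact convex combinations. We represent a value $x$ of the linear circuit by the pair $(\mu+\sigma x,\ \mu-\sigma x)$, where $\sigma>0$ is a known \emph{scale}. The numbers $\mu$, $\mu\pm y_1/4$ and $\mu\pm y_2/4$ are convex combinations of $y_0,\ldots,y_3$. So the inputs are available at scale $1/4$. A constant is obtained at scale one by shifting $\mu$. A scale can be lowered at will by taking convex combinations with $\mu$.

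To multiply by $\zeta\ne0$, we divide the scale by $|\zeta|$ and swap the two components if $\zeta<0$. Multiplication by zero gives a constant. For a sum or a maximum, we first lower the larger of the two scales to the smaller. The componentwise average then represents the sum at half that scale. The maximum of the first components and the minimum of the second components represent the maximum.

Each scale is a product of factors collected along a single path in the circuit, and is therefore short. We bring all outputs to a common scale $1/L$. Their first components are then $\mu+h_j/L$. All numbers that occur are bounded by $9$ plus the sum of the absolute values of the shifts. By Lemma~\ref{lem:average} we can replace the convex combinations by shift circuits, with total error at most $\tau/L$. This gives $T_j'$, and we append the stated gates.
\end{proof}

\subsection{A Linear Market that Evaluates a Shift Circuit}

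Fix a rational $\kappa\in(0,1]$, which will control the sharpness of the kinks. Take the circuit of Lemma~\ref{lem:simulate} and number its gates $1,\ldots,k$ in topological order. Let $C\ge9$ be a short bound on the absolute values of its constants and of its gate values on inputs from $[-9,9]^4$. Set
\[ \rho=\min\Bigl\{\frac{\kappa}{30},\ \frac{\tau}{LkC(C+1)}\Bigr\},\qquad \omega=\frac{\rho\tau}{3L}. \]
A good of price $1+\rho y$ is said to carry the \emph{signal} $y$.

\paragraph*{Constructing the Circuit Market:} There are input goods $a_0,\ldots,a_3$ of supply one. Gate $t$ has a good $g_t$ of supply $\omega^{2t}$. The good of the output gate $T_j$ is also called $o_j$, and it has $L$ additional units. Gate $t$ has one or two linear \emph{circuit buyers}, each with budget $\omega^{2t-1}$, and a \emph{target price} $\hat p_t$. Let $g$ and $g'$ be the goods of its arguments.\smallskip
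\begin{compactitem}
\item Minimum: one buyer has utility one for $g$, $g'$ and $g_t$. We put $\hat p_t=\min(p(g),p(g'))$.
\item Maximum: one buyer has utility one for $g$ and $g_t$, and another has utility one for $g'$ and $g_t$. We put $\hat p_t=\max(p(g),p(g'))$.
\item Shift by $b$: one buyer has utility one for $g$ and $1+\rho b$ for $g_t$. We put $\hat p_t=(1+\rho b)p(g)$.
\end{compactitem}\smallskip
Utilities that we do not mention are zero. The circuit buyers together have at most $3\omega=\rho\tau/L$ money. One more buyer has budget one and likes only $a_0$. We will add further \emph{outside agents}. They like none of the goods above except $a_1,a_2,a_3$ and the output goods.

\begin{lemma}\label{lem:market}
Consider any equilibrium. Let $y_j$ be the signal of $a_j$, and write the target price of $o_j$ as $1+\rho z_j/L$.
\begin{compactenum}[(i)]
\item $|z_j|\le4$.
\item If the outside agents buy at most $L$ units of $o_j$, then $p(o_j)\le1+\rho z_j/L$. If they buy at least $L$ units, then $p(o_j)\ge1+\rho z_j/L$.
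\item If $y_1,y_2,y_3\in[-9,9]$, then $|z_j-[L\mu+h_j(y_1,y_2)]_3|\le3\tau$.
\end{compactenum}
\end{lemma}
\begin{proof}
Suppose that $p(g_t)<\min(\hat p_t,2)$. Then some buyer of gate $t$ strictly prefers $g_t$ and spends her whole budget on it. So the circuit buyers take more than $\omega^{2t-1}/2>\omega^{2t}$ units. Suppose instead that $p(g_t)>\max(\hat p_t,1/2)$. Then no buyer of gate $t$ buys $g_t$. The buyers of later gates have at most $3\omega^{2t+1}$ money, so the circuit buyers take less than $6\omega^{2t+1}<\omega^{2t}$ units. For every gate that is not an output, it follows that
\begin{equation}\label{eq:gate}
\min(\hat p_t,2)\le p(g_t)\le\max(\hat p_t,1/2).
\end{equation}
In particular, $p(g_t)=\hat p_t$ whenever $\hat p_t\in[1/2,2]$.

The price of $a_0$ lies in $[1,1+3\omega]$, so $0\le y_0\le\tau/L$. By (\ref{eq:gate}), the goods of the gates $y_0\pm3/L$ have prices $(1\pm3\rho/L)p(a_0)$, and both are within $4\rho/L$ of one. Again by (\ref{eq:gate}), the good of the minimum gate preceding $T_j$ costs at most the larger of these two prices. Hence the target price of $o_j$ lies between them. This proves (i). Part (ii) now follows from the first paragraph.

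For (iii), we compare the signals with the gate values on the input $(0,y_1,y_2,y_3)$, in topological order. The initial error is $y_0\le\tau/L$. Minimum and maximum gates add no error. A shift by $b$ turns the signal $y$ into the target signal $y+b+\rho by$. As long as the error so far is at most one, this adds at most $\rho C(C+1)\le\tau/(Lk)$. So the error stays below $2\tau/L\le1$, all target prices lie in $[1/2,2]$, and (\ref{eq:gate}) carries the induction forward. Thus $|z_j-LT_j|\le2\tau$, and Lemma~\ref{lem:simulate} completes the proof.
\end{proof}

\subsection{Feeding the Outputs Back}

\begin{theorem}\label{thm:three}
For every rational $\kappa\in(0,1]$, computing an equilibrium is PPAD-complete for Fisher markets that have exactly three kinks, at each of which the slope drops from $1+\kappa$ to $1-\kappa$, and whose kink graph is a matching of size three.
\end{theorem}
\begin{proof}
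We use the circuit market for $h_1=-F_1$, $h_2=-F_2$ and $h_3=F_1+F_2$. For $j=1,2,3$ we add two outside buyers. The first has budget $1-5\rho$ and likes only $a_j$. The second, $b_j$, has budget $L+5\rho$ and utility one for $a_j$. Her slope for $o_j$ is $1+\kappa$ on the first $L$ units and $1-\kappa$ afterwards. Every buyer and every good other than money belongs to a pair with positive linear utility, so the market is irreducible.

Consider any equilibrium. We claim that $b_j$ buys exactly $L$ units of $o_j$. If she buys less, then $p(o_j)\le1+4\rho/L$ by Lemma~\ref{lem:market}. She then has money left and buys $a_j$ although her first segment is not full. This requires
\[ p(o_j)\ge(1+\kappa)p(a_j)\ge(1+\kappa)(1-5\rho)>1+4\rho, \]
a contradiction. If she buys more, then $p(o_j)\ge1-4\rho/L$. She then spends at most $9\rho$ on $a_j$, so $p(a_j)\le1+4\rho+3\omega\le1+5\rho$. Using her second segment requires
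\[ p(o_j)\le(1-\kappa)p(a_j)\le(1-\kappa)(1+5\rho)<1-4\rho, \]
again a contradiction.

Hence $p(o_j)=1+\rho z_j/L$, and $b_j$ spends $5\rho-\rho z_j$ on $a_j$. The circuit buyers add at most $\rho\tau/L$, so $|y_j+z_j|\le\tau$. In particular $|y_j|\le5$, and Lemma~\ref{lem:market}(iii) applies. With $s=L\mu$ we get
\begin{equation}\label{eq:loop}
\bigl|\,y_j+[s+h_j]_3\,\bigr|\le4\tau\qquad(j=1,2,3).
\end{equation}
Assume that $s\ge0$. Since $|h_j|\le2$, we have $[s+h_j]_3\ge h_j+\min(s,1)$. The $h_j$ sum to zero, so
\[ 0\le4\mu=y_1+y_2+y_3\le12\tau-3\min(s,1). \]
This gives $s\le4\tau$. The case $s\le0$ is symmetric, and therefore $|s|\le4\tau$. Now (\ref{eq:loop}) yields $|y_j-F_j(y_1,y_2)|\le8\tau$ for $j=1,2$. From this point we obtain an exact fixed point of $F$. Membership in PPAD is shown in~\cite{VY}.
\end{proof}

\section{The instance separating the two market models}

The double fork has no matching of size three, so it is easy in Fisher markets. The argument for case (F) used that all revenue goes to the seller. In an Arrow-Debreu market, the revenue of an output good can be sent back into the circuit.

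\begin{theorem}\label{thm:fork}
Computing an equilibrium is PPAD-complete for Arrow-Debreu markets that have four kinks and whose kink graph is a double fork.
\end{theorem}
\begin{proof}
Take the circuit market with $\kappa=1$ and the two outputs $h_1=F_1$ and $h_2=F_2$. Budgets are endowments of money, and we normalize the price of money to one. The seller owns all other goods, except for $L$ units of each output good. We add the following outside agents.\smallskip
\begin{compactitem}
\item Three agents have budgets $1-5\rho$, $1-5\rho$ and $1-9\rho$, and like only $a_1$, $a_2$ and $a_3$, respectively.
\item Agent $b$ has budget $2L+9\rho$ and utility one for $a_3$. For each of $o_1$ and $o_2$ her slope is two on the first $L$ units and zero afterwards.
\item For $j=1,2$, agent $e_j$ owns $L$ units of $o_j$ and has utility one for $a_j$. Her slope for money is two on the first $L-5\rho$ units and zero afterwards.
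\end{compactitem}\smallskip
The kink graph is a double fork. The market is irreducible, because $e_j$ lies on a path from $o_j$ to $a_j$ and the other nodes are connected as in a Fisher market.

In an equilibrium, $b$ buys at most $L$ units of each $o_j$. So $p(o_j)\le1+4\rho/L$, and she spends some money on $a_3$. Since $2p(a_3)\ge2(1-9\rho)>p(o_j)$, both of her first segments are full. Thus $p(o_j)=1+\rho z_j/L$, and $b$ spends $\rho(9-z_1-z_2)$ on $a_3$.

Agent $e_j$ earns $L+\rho z_j>L-5\rho$ and therefore buys some of $a_j$. Since $2p(a_j)>1$, her first segment for money is full. So she spends $\rho(5+z_j)$ on $a_j$. Altogether,
\[ y_1=z_1+\xi_1,\qquad y_2=z_2+\xi_2,\qquad y_3=-z_1-z_2+\xi_3, \]
where $\rho\xi_j\ge0$ is the amount that circuit buyers spend on $a_j$. We have $\xi_1+\xi_2+\xi_3\le\tau/L$. Hence $|y_j|\le9$ and $0\le L\mu\le\tau$. Lemma~\ref{lem:market}(iii) gives $|y_j-F_j(y_1,y_2)|\le5\tau$ for $j=1,2$, and we finish as before.
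\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal H$ be a class of kink graphs that is closed under renaming agents, renaming goods, and taking subgraphs. Consider the problem of computing an equilibrium of a market whose kink graph lies in $\mathcal H$.
\begin{compactenum}[(i)]
\item For Fisher markets, it is solvable in polynomial time if no graph in $\mathcal H$ has a matching of size three. Otherwise it is PPAD-complete.
\item For Arrow-Debreu markets, it is solvable in polynomial time if every graph in $\mathcal H$ has at most two agents or at most two goods. Otherwise it is PPAD-complete.
\end{compactenum}
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:algorithm}, \ref{thm:three} and~\ref{thm:fork}, only one thing remains to be shown. A kink graph with at least three agents, at least three goods and no matching of size three must contain a double fork. Such a graph has a vertex cover of size at most two. As there are no isolated vertices, the cover cannot lie on one side. So it consists of an agent $i$ and a good $j$. Any two other goods are adjacent to $i$, and any two other agents are adjacent to $j$.
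\end{proof}

\section{Hard instances with small numbers}

The reductions above use numbers with polynomially many bits. In the Arrow-Debreu model we can avoid this by computing with revenues instead of prices.

\begin{theorem}\label{thm:small}
Computing an equilibrium is PPAD-complete for Arrow-Debreu markets with three kinks in which all endowments, slopes and finite segment lengths belong to $\{0,1,\ldots,8\}$.
\end{theorem}
\begin{proof}
There are three \emph{terminal} goods with prices $p_1,p_2,p_3$. Let $P=p_1+p_2+p_3$ and $x_j=p_j/P-1/3$. Define
\[ \psi=\tfrac1{60}\,(F_1,\ F_2,\ -F_1-F_2)(60x_1,60x_2),\qquad G=P\,(\psi-x). \]
The coordinates of $G$ sum to zero, and $\norm{\psi}_2\le\sqrt6/60<1/15$. In the circuit for $F$, replace each constant $b$ by $bP$ and the inputs by $60(p_j-P/3)$. This multiplies all gate values by $P$. Since $\max(\xi,\xi')=\xi-\min(\xi-\xi',0)$, we obtain a circuit that computes $G_1$ and $G_2$ from $p_1,p_2,p_3$ using additions, multiplications by nonzero constants, and gates $\min(\cdot,0)$. Let $k$ be its number of gates.

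\emph{The network.} Let $\rev(g)$ be the money spent on good $g$. A \emph{channel} of share $\alpha$ from $g$ to $g'$ is an agent who owns the fraction $\alpha$ of $g$ and likes only $g'$. For the moment we allow arbitrary rational shares. For each input or gate $t$ we create goods $t^+$ and $t^-$ of supply two. We ensure that in every equilibrium $\rev(t^+)-\rev(t^-)$ is $\sigma_t$ times the value of $t$, for a short $\sigma_t>0$.

For the input $p_j$, one agent owns two units of terminal $j$ and likes only $t^+$. Another owns one unit and likes only $t^-$. Here $\sigma_t=1$.

For a gate $t=\sum_s\zeta_s s$ with one or two terms, let $\sigma_t=\min_s\sigma_s/(8k|\zeta_s|)$. For each term we add two channels of share $\sigma_t|\zeta_s|/\sigma_s$. They lead from $s^\pm$ to $t^\pm$ if $\zeta_s>0$, and from $s^\pm$ to $t^\mp$ otherwise.

For $t=\min(s,0)$, we add channels of share $1/(8k)$ from $s^-$ to $t^-$ and from $s^+$ to a new good of supply one. The new good is owned by an agent with utility one for both $t^+$ and $t^-$. Let $I$ be her income and $I'$ the money in the channel to $t^-$. If $I\le I'$, she spends everything on $t^+$. Otherwise she makes the two revenues equal. The difference is therefore $\min(I-I',0)$, and $\sigma_t=\sigma_s/(8k)$.

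Finally, let $t$ be the gate for $G_j$, where $\{j,j'\}=\{1,2\}$. A share $3\varepsilon/\sigma_t$ of $t^+$ is channeled to the terminals $j,j',3$ in the proportions $2:1:0$. The same share of $t^-$ is channeled to them in the proportions $0:1:2$. We choose a short $\varepsilon>0$ that makes these shares at most $1/4$. At most $3/4$ of each good $t^\pm$ is now used, and the rest is channeled in equal parts to the three terminals. The network takes in $3P$ money. Relative to an equal split, output $j$ moves $\varepsilon G_j$ from terminal $3$ to terminal $j$. So the network spends $P+\varepsilon G_j$ on terminal $j$, for $j=1,2,3$.

\emph{The kinks.} For $j=1,2,3$, agent $b_j$ owns six units of each of the other two terminals. Her slope for terminal $j$ is two on the first eight units and zero afterwards. She alone likes a new good of supply two, with utility one. Channels of share $1/2$ lead from this good to the other two terminals. Each terminal now has supply $15$. The market is irreducible, since every node can be reached from a terminal and can reach all terminals.

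In an equilibrium, let $b_j$ spend $8p_j-D_j$ on terminal $j$, where $D_j\ge0$. She then spends $R_j=6P-14p_j+D_j$ on her new good, whose price is $R_j/2>0$. If $D_j>0$, her first segment is not full, so $R_j\le p_j$. This implies $p_j>2P/5$, that is, $x_j>1/15$. Market clearing for terminal $j$ reads
\[ 15p_j=P+\varepsilon G_j+8p_j-D_j+\tfrac12\sum_{i\ne j}R_i, \]
which simplifies to $\varepsilon G_j=\frac32D_j-\frac12(D_1+D_2+D_3)$. The coordinates of $x$ sum to zero, and therefore
\[ \varepsilon P\,\langle\psi-x,x\rangle=\tfrac32\sum_jD_jx_j. \]
If some $D_j$ is positive, the right side is positive. But then $\norm{x}_2>1/15>\norm{\psi}_2$, and the left side is negative. So all $D_j$ vanish, $G=0$, and $(60x_1,60x_2)$ is a fixed point of $F$.

\emph{Removing the rational shares.} Consider the channels leaving a good $g=t^\pm$. Write their shares as $n_i/d$ with a common denominator, and choose $\ell$ with $d\le2^\ell<2d$. In a complete binary tree of depth $\ell$, label $n_i$ consecutive leaves with the destination of channel $i$. Label the remaining $2^\ell-d$ leaves with the root. Then contract every subtree whose leaves have a common label. Each remaining inner node spans a boundary between two blocks of leaves, so the contracted tree can be built in polynomial time.

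Make each inner node a good of supply two. Its two owners hold one unit each and like only its left and its right child, respectively, where a leaf stands for its label. Replace the channels by a single owner of $g$ who likes only the root. Conservation of money gives the root the revenue $2^\ell\,\rev(g)/d$. Hence destination $i$ receives $n_i\,\rev(g)/d$, as before. The market is still irreducible, and all its numbers lie in $\{0,\ldots,8\}$.
\end{proof}

\end{document}
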